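\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gamind}{\gamma^{\rm ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\begin{document}
\title{The optimal tropical Manin--Mumford bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richman showed that if the Abel--Jacobi image of a metric graph of genus $g\geq 2$ contains finitely many torsion points, then it contains at most $3g-3$. We determine the exact maximum: it is $3$ for $g=2$, it is $2g-2$ for odd $g$, and it is $2g-3$ for even $g\geq 4$. For edge lengths that are linearly independent over $\QQ$, the maximum is $g+1$. We also find the order of growth in every fixed degree $d$. For linearly independent lengths it is $g$, in place of the known bound $\binom{3g-3}{d}$, while for arbitrary lengths it is $g^d$.
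\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Raynaud~\cite{Ray}, a complex algebraic curve of genus at least two, embedded in its Jacobian, passes through finitely many torsion points. A compact connected metric graph $\Gamma$ also has a Jacobian, and an Abel--Jacobi map $\iota_q:\Gamma\to\Jac(\Gamma)$ given by $x\mapsto[x-q]$. Here the image can contain infinitely many torsion points. Richman~\cite[Theorem 1.1]{Ric} proved that in genus $g\geq2$ their number is either infinite or at most $3g-3$. In this paper we find the best possible bound in every genus.

\subsection{Statement of results}
Two effective divisor classes of degree $d$ are \emph{torsion equivalent} if their difference is torsion. The equivalence classes are the \emph{torsion packets} of degree $d$. Thus the torsion points of $\iota_q(\Gamma)$ correspond to the packet of $[q]$. As in~\cite{Ric}, $\Gamma$ satisfies the \emph{Manin--Mumford condition in degree $d$} if all of its packets of degree $d$ are finite. The degree is one when it is not specified.

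\begin{thm}[Optimal uniform Manin--Mumford bound]\label{thm:main}
Let $\Gamma$ be a metric graph of genus $g\geq 2$ and let $q\in\Gamma$. If $\iota_q(\Gamma)\cap\Jac(\Gamma)_{\rm tors}$ is finite, then
\[
\#\big(\iota_q(\Gamma)\cap\Jac(\Gamma)_{\rm tors}\big)\leq
\begin{cases}
3&\text{if } g=2,\\
2g-2&\text{if $g$ is odd},\\
2g-3&\text{if $g\geq4$ is even}.
\end{cases}
\]
For every $g\geq 2$, equality is attained on a biconnected metric graph which satisfies the Manin--Mumford condition.
\end{thm}

The proof also shows that for $g\geq4$ the value $2g-2$ occurs only if $\Gamma$, after its bridges are contracted, is a cycle with $g-1$ vertices and every edge doubled.

We next consider generic metrics. Say $\Gamma=(G,\ell)$ has \emph{independent lengths} if the numbers $\ell(e)$ are linearly independent over $\QQ$. This holds for very general $\ell$. The \emph{independent girth} $\gamind(G)$ is the least rank of a cycle of $G$ in the cographic matroid. Richman showed that the Manin--Mumford condition in degree $d$ holds for very general $\ell$ if $d<\gamind(G)$, and for no $\ell$ otherwise \cite[Theorem 1.6 and its proof]{Ric}. A biconnected graph of genus at least two has $\gamind>1$.

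\begin{thm}[Optimal generic bound]\label{thm:generic}
Let $\Gamma=(G,\ell)$ have genus $g\geq2$ and independent lengths, with $\gamind(G)>1$. Then every torsion packet has at most $g+1$ elements, and this bound is attained for every $g$. If $G$ is stable and biconnected, the largest size of a packet equals the largest number of edges joining the same two vertices.
\end{thm}

When the Manin--Mumford condition holds in degree $d$, packets of degree $d$ have at most $\binom{3g-3}{d}$ elements \cite[Theorem 1.4]{Ric}. For generic metrics we replace this by a bound linear in $g$, throughout the range in which finiteness holds.

\begin{thm}[Linear generic bound in higher degree]\label{thm:linear}
Let $\Gamma=(G,\ell)$ have genus $g\geq2$ and independent lengths, and let $1\leq d<\gamind(G)$. Then every torsion packet of degree $d$ has at most $(23d)^{15d}\,g$ elements.
\end{thm}

Let $N_d(g)$ be the largest size of a degree $d$ packet on a metric graph of genus $g$ which satisfies the Manin--Mumford condition in degree $d$. Let $N_d^{\rm gen}(g)$ be the same maximum taken over graphs with independent lengths.

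\begin{thm}[Order of growth]\label{thm:growth}
For each fixed $d\geq1$, as $g\to\infty$,
\[
N_d^{\rm gen}(g)=\Theta(g)\qquad\text{and}\qquad N_d(g)=\Theta(g^d).
\]
\end{thm}

For $d\geq2$ we do not determine the leading constants, and the constant in Theorem~\ref{thm:linear} has not been optimized.

To prove Theorem~\ref{thm:main} we cut $\Gamma$ along a packet. Each union of the resulting pieces gives a rational subspace of $H_1(\Gamma,\RR)$ whose orthogonal complement is again rational. If the packet is too large, sums and intersections of these subspaces single out the direction of one edge, and that edge then carries infinitely many points of the packet. For Theorem~\ref{thm:linear} we sweep through the level sets of a potential function. Once one well-chosen edge is known, only boundedly many choices remain.

\subsection{Previous work}
Torsion packets on algebraic curves were studied by Baker and Poonen~\cite{BP}. Bounds on their size in terms of the genus are due to Katz, Rabinoff, and Zureick-Brown~\cite{KRZB} under a hypothesis on the reduction, to K\"uhne~\cite{Kuh} in characteristic zero, and to Looper, Silverman, and Wilms~\cite{LSW} for non-isotrivial curves over function fields.

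The problem for metric graphs was posed by Richman~\cite{Ric}, and I know of no earlier improvement of his bounds. From his paper we take the independent girth, the description of torsion by rational slopes, the fact that a finite packet meets each cell at most once, and the use of slopes $\pm\frac12$ to produce torsion classes.

We describe the tropical Jacobian of Mikhalkin and Zharkov~\cite{MZ} by means of chains, following Baker and Faber~\cite{BF}. They proved that all vertex-supported classes of degree zero are torsion exactly when the lengths in each biconnected component are commensurable. They also showed that these classes form a free abelian group when the lengths are independent. The points of a packet, however, need not be vertices, and their positions are not generic. The idea that torsion conditions constrain the lengths in a biconnected graph also appears in the work of Bainbridge, Habegger, and M\"oller on Teichm\"uller curves~\cite[\S7]{BHM}.

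\subsection{Notation}
Graphs are finite and may have loops and parallel edges. Metric graphs are compact and connected. A graph is \emph{stable} if all valences are at least three. It is \emph{biconnected} if its underlying space has no cut point; in genus at least two this excludes loops and bridges.

\medskip
\begin{tabular}{ll}
$(G,\ell)$ & a model of $\Gamma$, with arbitrarily oriented edges\\
$G\setminus F$ & the graph with the edges of $F$ deleted\\
$H_1(X)$, $H$ & real homology of a subgraph $X$, and $H=H_1(\Gamma)$\\
$\Delta f$ & the divisor of sums of incoming slopes of a piecewise linear $f$\\
$\Jac(\Gamma)$ & degree zero divisors modulo $\{\Delta f: f\text{ has integer slopes}\}$\\
$\Eff(e_1,\dots,e_d)$ & the \emph{cell} of classes $[x_1+\dots+x_d]$ with $x_i$ in the closed edge $e_i$\\
$p_U$ & orthogonal projection onto $U$\\
$A\ominus U$ & the orthogonal complement of $U$ in $A$
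\end{tabular}

\section{Graphs and chains}

\subsection{Rank}
The rank of $F\subset E(G)$ in the cographic matroid is
\[
\rk F=\dim H-\dim H_1(G\setminus F).
\]
It is the dimension of the image of the restriction map $H\to\RR^F$. It is also the genus of the graph obtained by contracting all edges outside $F$. Rank is monotone and subadditive, and $\rk F\leq\#F$. The definition shows that
\begin{equation}\label{eq:closure}
\text{if no cycle of $G\setminus F$ uses an edge of $X$, then $\rk X\leq\rk F$.}
\end{equation}

\subsection{Chains}
A \emph{chain} on $\Gamma$ is a real $1$-chain on some model, where we identify a chain with its subdivisions. An oriented path is a chain. A chain is \emph{integral} or \emph{rational} if its coefficients are; this puts no condition on lengths. The inner product
\[
\ip ab=\sum_e\ell(e)\,a_eb_e
\]
does not depend on the model. The slopes of a piecewise linear function $f$ form a chain $df$, with $\partial(df)=\Delta f$. The chains $df$ are exactly those orthogonal to $H$ \cite[\S2.1]{BF}.

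\subsection{Split subspaces}
A finite-dimensional space of chains is \emph{rational} if it is spanned by rational chains. Sums and intersections of rational spaces are rational.

\begin{dfn}
Let $A$ be a rational space. A subspace $U\subset A$ is \emph{split} if both $U$ and $A\ominus U$ are rational. Equivalently, $p_U$ sends the rational chains of $A$ to rational chains.
\end{dfn}

Split subspaces play the role of the isogeny factors of an abelian variety.

\begin{lem}\label{lem:split}
Let $U,U'$ be split subspaces of $A$.
\begin{enumerate}[(a)]
\item The spaces $A\ominus U$, $U+U'$, $U\cap U'$ and $p_U(U')$ are split.
\item If $U$ is spanned by a rational chain $u\neq0$, then $\ip au\in\QQ\ip uu$ for every rational $a\in A$.
\end{enumerate}
\end{lem}
\begin{proof}
Orthogonal complementation exchanges sums and intersections, and $p_U(U')=(U'+(A\ominus U))\cap U$. This gives (a). Part (b) follows from $p_U(a)=\frac{\ip au}{\ip uu}u$.
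\end{proof}

\section{Torsion points of the Jacobian}

A function is determined by its Laplacian up to a constant. So if $\Delta f$ is an integral divisor, its class is zero exactly when $df$ is integral, and torsion exactly when $df$ is rational \cite[Lemma 4.5]{Ric}. Writing an integral chain as $a=p_H(a)+df$, we obtain
\begin{equation}\label{eq:torsion}
[\partial a]=0\iff p_H(a)\text{ is integral},\qquad
[\partial a]\text{ is torsion}\iff p_H(a)\text{ is rational}.
\end{equation}
In particular, contracting bridges does not change the packets.

\begin{lem}\label{lem:bridge}
If $\Gamma$ has no bridges and $\Delta f=x-y$, then no slope of $f$ is a nonzero integer. Consequently distinct points of $\Gamma$ have distinct classes.
\end{lem}
\begin{proof}
For all but finitely many values $h$ of $f$, the sum of $|f'|$ over $f^{-1}(h)$ is positive and equals the degree of $\Delta f$ on $\{f>h\}$. So this sum is $1$. A segment with nonzero integer slope would therefore contain a level set consisting of one point, which would lie on a bridge.
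\end{proof}

On a bridgeless graph we may thus regard a degree one packet as a subset of $\Gamma$. For a set of edges $F$, put
\[
V_F=H\ominus H_1(G\setminus F).
\]
If a chain $a$ is supported on the edges of $F$, then $p_H(a)\in V_F$. For a non-bridge edge $e$, the space $V_{\{e\}}$ is the line spanned by $p_H(e)$. Call $e$ \emph{special} if this line is rational. The next lemma is a form of \cite[Lemma 5.2]{Ric}.

\begin{lem}\label{lem:cell}
\leavevmode
\begin{enumerate}[(a)]
\item If $\Eff(e_1,\dots,e_d)$ contains two distinct torsion equivalent classes, then $V_{\{e_1,\dots,e_d\}}$ contains a nonzero rational chain.
\item A degree one packet which meets a closed special edge is infinite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Write the classes as $[\sum x_i]$ and $[\sum y_i]$ with $x_i,y_i\in e_i$. Let $a$ be the sum of the segments from $y_i$ to $x_i$ in $e_i$. By \eqref{eq:torsion}, $p_H(a)$ is rational and nonzero.

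(b) Start at a point of the packet on the special edge $e$ and move a distance $t$ along $e$. This segment projects to $\pm t\,p_H(e)/\ell(e)$, which is rational for a dense set of $t$. Distinct small values of $t$ give distinct classes, by \eqref{eq:torsion}.
\end{proof}

\section{Uniform Manin--Mumford bounds}

\subsection{Large finite packets}

\begin{eg}\label{eg:necklace}
Fix an even integer $k\geq2$ and an irrational number $r\in(0,1)$. For $i\in\ZZ/k$, let $r_i=r$ if $i$ is even and $r_i=1-r$ if $i$ is odd. Take vertices $v_i$, and a bundle of $m_i\geq2$ edges from $v_i$ to $v_{i+1}$, each of length $m_ir_i$. See Figure~\ref{fig:necklace}.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\coordinate (v0) at (1.1,1.1);
\coordinate (v1) at (-1.1,1.1);
\coordinate (v2) at (-1.1,-1.1);
\coordinate (v3) at (1.1,-1.1);
\foreach \i/\j in {0/1,1/2,2/3,3/0}{
\draw (v\i) to[bend left=25] node[circle,draw,fill=white,inner sep=1.5pt]{} (v\j);
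\draw (v\i) to[bend right=25] node[circle,draw,fill=white,inner sep=1.5pt]{} (v\j);
\fill (v\i) circle (1.8pt);}
\node at (0,1.7) {$2r$};
\node at (0,-1.7) {$2r$};
\node at (2.1,0) {$2-2r$};
\node at (-2.1,0) {$2-2r$};
\end{tikzpicture}
\caption{A finite packet of eight points in genus five.}
\label{fig:necklace}
\end{figure}

Let $c_i$ be the average of the edges in bundle $i$, and let $c=\sum c_i$. Then $H$ is the orthogonal sum of $\RR c$ and the homology spaces of the bundles, and $\ip cc=k/2$. For an edge $e$ of bundle $i$,
\[
p_H(e)=(e-c_i)+\frac{2r_i}{k}\,c .
\]
Since $r_i$ is irrational, no edge is special. By Lemma~\ref{lem:cell}(a), all packets are finite.

If $e'$ lies in bundle $i+1$, the path from the midpoint of $e$ through $v_{i+1}$ to the midpoint of $e'$ projects to the rational chain
\[
\tfrac12(e-c_i)+\tfrac12(e'-c_{i+1})+\tfrac1k\,c .
\]
So all $\sum m_i$ midpoints lie in one packet. If every $m_i$ is $2$, then $g=k+1$ and there are $2g-2$ midpoints. If one $m_i$ is $3$ and the others are $2$, then $g=k+2$ and there are $2g-3$.
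\end{eg}

\subsection{Cutting along a packet}\label{sec:cut}
In Sections~\ref{sec:cut}--\ref{sec:equality}, $\Gamma$ is biconnected of genus $g\geq2$ and $S\subset\Gamma$ is a finite packet. Let $G$ be the model whose vertices are the points of $S$ and the points of valence at least three. By Lemma~\ref{lem:cell}, no edge of $G$ has both endpoints in $S$.

A \emph{piece} is a connected component $K$ of $\Gamma\setminus S$. A \emph{leg} of $K$ is an edge of $K$ with an endpoint in $S$, and this endpoint is its \emph{foot}. Every piece contains a vertex and has at least two legs. A piece without cycles has at least three legs. If it has exactly three, we call it a \emph{tripod}.

Let $A$ be the space of chains whose boundary is supported on $S$. From now on ``split'' means split in $A$. We have an orthogonal decomposition into rational spaces
\[
A=\bigoplus_K A_K,
\]
where $A_K$ consists of the chains of $A$ supported on $\ol K$. So each $A_K$ is split. Because the points of $S$ are torsion equivalent, \eqref{eq:torsion} shows that $H$ is split as well.

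\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is a union of closures of pieces, then $H_1(X)$ is split. In particular $H_1(\Gamma\setminus K)$ is split for each piece $K$.
\item If $e$ is a leg of $K$, then neither $p_H(e)$ nor $p_{A_K}(e)$ is a real multiple of a rational chain.
\item The edge lengths of a piece are not all commensurable.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), note that $H_1(X)=H\cap\sum_{K\subset X}A_K$. For (b), the edge $e$ is not special by Lemma~\ref{lem:cell}(b), and $p_H(e)=p_H(p_A(e))=p_H(p_{A_K}(e))$. If the lengths in $K$ were commensurable, the inner product on its edges would be a multiple of a rational one. Then $p_{A_K}(e)$ would be rational, contrary to (b).
\end{proof}

Contract all edges of $G$ other than legs, and erase the bivalent points of $S$ from the vertex set. The result is a connected bridgeless graph $I$. Its vertices are the pieces and the points of $S$ of valence at least three. Below, $I\setminus\{\cdots\}$ denotes the removal of points from the underlying space of $I$.

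\begin{lem}\label{lem:three}
If $K\neq K'$ are adjacent pieces in $I$, then at least three components of $I\setminus\{K,K'\}$ have both $K$ and $K'$ in their closure.
\end{lem}
\begin{proof}
An edge of $I$ from $K$ to $K'$ corresponds to a bivalent point $s\in S$, and its interior is one such component. The remaining components of $I\setminus\{K,K'\}$ correspond to the components of $X=\Gamma\setminus(K\cup K'\cup\{s\})$.

Suppose that at most one component of $X$ meets both $\ol K$ and $\ol{K'}$. Then the map
\[
H_0(X)\longrightarrow H_0(X\cup K)\oplus H_0(X\cup K')
\]
is injective, since an element of its kernel has degree zero and involves only components meeting both closures. The Mayer--Vietoris sequence gives
\[
H_1(\Gamma\setminus\{s\})=H_1(X\cup K)+H_1(X\cup K')=H_1(\Gamma\setminus K')+H_1(\Gamma\setminus K).
\]
This space is split, so its orthogonal complement in $H$ is rational. That complement is spanned by $p_H(e)$ for a leg $e$ at $s$, contradicting Lemma~\ref{lem:basic}(b).
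\end{proof}

\begin{lem}\label{lem:twins}
Let $K$ be a piece with at least three legs such that $I\setminus\{K\}$ is connected. This holds for every tripod. If $K$ has more than one neighbor in $I$, then it has two distinct neighbors each of which is either a point of $S$ or a piece joined to $K$ by at least two edges.
\end{lem}
\begin{proof}
A tripod satisfies the hypothesis because its center is not a cut point of $\Gamma$. In general, the hypothesis excludes loops at $K$. Let $T$ be a minimal connected subgraph of $I$ which avoids $K$ and contains all neighbors of $K$. It is a tree with at least two leaves, and each leaf is a neighbor of $K$.

Suppose a leaf $K'$ is a piece joined to $K$ by just one edge. The tree obtained from $T$ by deleting $K'$ connects all the other edges at $K$. So only two components of $I\setminus\{K,K'\}$ have $K$ in their closure, contradicting Lemma~\ref{lem:three}.
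\end{proof}

\subsection{Counting the points}

\begin{prop}\label{prop:count}
If $g=2$ then $\#S\leq3$. If $g\geq3$ then $\#S\leq2g-2$.
\end{prop}
\begin{proof}
For a piece $K$, let $b$ be its first Betti number. Let $m_2$ be the number of its legs with a bivalent foot and $m_3$ the number of its other legs. We call $(m_2,m_3)$ the \emph{type} of $K$, and put
\[
\varepsilon(K)=2b-2+\tfrac12m_2+m_3 .
\]
The sum of $\val(v)-2$ over the vertices in $K$ is $2b-2+m_2+m_3$, and the sum over all vertices of $G$ is $2g-2$. Each bivalent point of $S$ is the foot of two legs. Therefore
\begin{equation}\label{eq:euler}
2g-2-\#S=\sum_K\varepsilon(K)+\sum_{s\in S,\ \val(s)\geq3}(\val(s)-3).
\end{equation}

The only pieces with $\varepsilon<0$ are the tripods of type $(3,0)$, for which $\varepsilon=-\frac12$. Call these \emph{deficient}. By Lemma~\ref{lem:twins}, a deficient tripod has a single neighbor in $I$, which we call its \emph{host}. If the host is also deficient, then $\Gamma$ is a theta graph, so $g=2$ and $\#S=3$. Assume this does not happen.

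Let $K'$ be the host of exactly $t\geq1$ deficient tripods, and let it have $3t+m'$ legs. Since there are no bridges, $m'\neq1$. The total contribution of $K'$ and its tripods to \eqref{eq:euler} is
\begin{equation}\label{eq:cluster}
\varepsilon(K')-\tfrac t2=2b-2+t+\tfrac12m'+\tfrac12m_3 .
\end{equation}
This is nonnegative if $m'\geq2$. It is also nonnegative if $m'=0$, since then $(b,t)\neq(0,1)$. Hence $\#S\leq2g-2$.
\end{proof}

\subsection{The case of equality}\label{sec:equality}

\begin{prop}\label{prop:equality}
Suppose $g\geq4$ and $\#S=2g-2$. Then $g$ is odd, and the stable model of $\Gamma$ is a cycle with $g-1$ vertices and every edge doubled.
\end{prop}
\begin{proof}
Every expression \eqref{eq:cluster} vanishes, and $\varepsilon=0$ on each piece which is neither deficient nor a host.

\smallskip
\emph{Step 1: there is no deficient tripod.}
Let $K$ be one, with feet $s_1,s_2,s_3$ and host $K'$. The vanishing of \eqref{eq:cluster} means that $K'$ has $b=m_3=0$ and $(t,m')=(2,0)$ or $(1,2)$. In the second case the two extra legs have distinct feet, as otherwise $\Gamma=\ol K\cup\ol{K'}$ would have genus three. So in both cases $\ol{K'}$ is a tree with more than three leaves.

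Let $T\subset\ol{K'}$ be the subtree spanned by $s_1,s_2,s_3$, and let $\Theta=\ol K\cup T$. The spaces
\[
U=H_1(\Theta)=H_1(\ol K\cup\ol{K'})\qquad\text{and}\qquad U'=H_1(\Gamma\setminus K)
\]
are split. Any element of $H$ agrees on $K$ with an element of $U$, so $H=U+U'$. Thus $(p_U,p_{U'}):H\to U\oplus U'$ is an injective linear map defined over $\QQ$.

The center of $T$ is not a cut point of $\Gamma$. So some branch of $\ol{K'}$ leaves $T$ at another vertex, say on the arm leading to $s_1$. Let $e$ be the leg of $K'$ at $s_1$. A branch leaves $T$ at the other endpoint of $e$, so there is a path $P$ in $\ol{K'}$ from $s_1$ to another foot with $P\cap\Theta=e$. Orient $e$ along $P$. Then $p_U(e)=p_U(P)$ is rational, since $P\in A$. Also $p_{U'}(e)=0$, since $e$ is a pendant edge of $\Gamma\setminus K$. It follows that $p_H(e)$ is rational, contradicting Lemma~\ref{lem:basic}(b).

Now $\varepsilon=0$ on all pieces. So every piece has no cycles and is of type $(2,1)$ or $(4,0)$.

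\smallskip
\emph{Step 2: there is no piece of type $(2,1)$.}
Let $K$ be such a tripod, with bivalent feet $s_1,s_2$, and let $e$ be its third leg, with foot $s_3$. By Lemma~\ref{lem:twins}, $s_1$ and $s_2$ lead to the same piece $K'$. If $s_3$ were a foot of $K'$, then $K'$ would have type $(2,1)$ and $s_3$ would be a cut point. So $e$ is a pendant edge of $\ol K\cup\ol{K'}$.

The projection of $H_1(\ol K\cup\ol{K'})$ to $A_K$ is therefore spanned by the path $P$ from $s_1$ to $s_2$ in $\ol K$. Hence $\RR P$ is split. Since $\dim A_K=2$, the space $A_K\ominus\RR P$ is a rational line. It contains $p_{A_K}(e)$, again contradicting Lemma~\ref{lem:basic}(b).

\smallskip
\emph{Step 3: $I$ is a doubled cycle.}
By Steps 1 and 2, all vertices of $I$ are pieces and $I$ is $4$-regular. It has $2g-2$ edges, so it has $k=g-1\geq3$ vertices. Let $K$ be one of them. Lemma~\ref{lem:three}, applied to $K$ and a neighbor, shows that three of the half-edges at $K$ lie in one component of $I\setminus\{K\}$. The fourth does too, since $I$ has no bridge. So Lemma~\ref{lem:twins} applies. As $k\geq3$, it shows that $K$ has exactly two neighbors, each joined to $K$ by two edges.

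\smallskip
\emph{Step 4: the shape of the pieces.}
Number the pieces $K_i$ cyclically by $i\in\ZZ/k$, and let $x_i,y_i$ be the common feet of $K_i$ and $K_{i+1}$. In the tree $\ol{K_i}$, let $P_i$ be the path from $x_{i-1}$ to $y_{i-1}$ and $Q_i$ the path from $x_i$ to $y_i$. The cycle $C_i=Q_i-P_{i+1}$ spans $H_1(\ol{K_i}\cup\ol{K_{i+1}})$. So the line $\RR C_i$ is split, and so are its projections $\RR Q_i$ and $\RR P_{i+1}$.

Let $a_i=\ip{C_i}{C_i}$ be the length of $C_i$. Each initial segment of $Q_i$ or $P_{i+1}$ ending at a vertex is the intersection of $C_i$ with a path between two feet. By Lemma~\ref{lem:split}(b),
\begin{equation}\label{eq:comm}
\text{every edge of $C_i$ has length in $\QQ a_i$.}
\end{equation}
If $P_i$ and $Q_i$ shared an edge, they would cover $K_i$, and \eqref{eq:comm} would contradict Lemma~\ref{lem:basic}(c). So each of them consists of two legs, and their middle vertices are joined by a segment $M_i$ of length $\rho_i\geq0$.

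The line $A_{K_i}\ominus(\RR P_i+\RR Q_i)$ is split. Let $u_i$ be its element carrying total flow $1$ from $\{x_{i-1},y_{i-1}\}$ to $\{x_i,y_i\}$. This normalization makes $u_i$ rational. In each pair of legs the flow divides in inverse proportion to the lengths, so
\[
\ip{u_i}{u_i}=\alpha_i+\rho_i+\beta_i .
\]
Here $\alpha_i=\lambda\lambda'/(\lambda+\lambda')$ for the lengths $\lambda,\lambda'$ of the legs in $P_i$, and $\beta_i$ is defined in the same way from $Q_i$. By \eqref{eq:comm}, $\alpha_i\in\QQ_{>0}\,a_{i-1}$ and $\beta_i\in\QQ_{>0}\,a_i$.

The cycles $C_i$ span the hyperplane of $H$ on which the total flow around the ring of pieces is zero. The orthogonal line is split, and is spanned by a rational chain $c$ of total flow $1$. Rescale the metric so that $\ip cc=1$. On $K_i$, the chain $c$ differs from $u_i$ by a combination of $P_i$ and $Q_i$. So Lemma~\ref{lem:split}(b) gives
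\begin{equation}\label{eq:ring}
\alpha_i+\rho_i+\beta_i=\ip{u_i}{c}\in\QQ .
\end{equation}

Suppose $\rho_i>0$. Choose $t\in(0,\rho_i)$ with $\alpha_i+t\in\QQ$. Let $w\in M_i$ be the point at distance $t$ from $P_i$, and let $\sigma$ be the path in $\ol{K_i}$ from $x_{i-1}$ to $w$. Using the orthogonal basis $P_i,Q_i,u_i$ of $A_{K_i}$, we find
\[
p_A(\sigma)=\frac{\ip\sigma{P_i}}{\ip{P_i}{P_i}}\,P_i+\frac{\alpha_i+t}{\alpha_i+\rho_i+\beta_i}\,u_i ,
\]
which is rational. Then $p_H(\sigma)$ is rational, so $w\in S$. This is impossible because $w\in K_i$. Hence every $\rho_i$ is zero, and $\Gamma$ is a doubled cycle.

\smallskip
\emph{Step 5: parity.}
Let $\bar a_i$ be the image of $a_i$ in the $\QQ$-vector space $\RR/\QQ$. Since $\rho_i=0$, equation \eqref{eq:ring} says that $\bar a_i=-q_i\bar a_{i-1}$ for some $q_i\in\QQ_{>0}$. If one $\bar a_i$ were zero, all lengths would be rational, contrary to Lemma~\ref{lem:basic}(c). Going once around the ring therefore gives $(-1)^k\prod q_i=1$. So $k$ is even and $g$ is odd.
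\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the bound by induction on $g$. We may assume that $\Gamma$ has no bridges. Let $S$ be the packet of $q$. If $\Gamma$ is biconnected, the bound follows from Propositions~\ref{prop:count} and~\ref{prop:equality}.

Otherwise $\Gamma$ is the union of two bridgeless subgraphs $\Gamma_1,\Gamma_2$, of genera $g_1,g_2\geq1$, which meet in one point $v$. The sum $H=H_1(\Gamma_1)\oplus H_1(\Gamma_2)$ is orthogonal. By \eqref{eq:torsion}, each $S\cap\Gamma_i$ is empty or is a packet of $\Gamma_i$, and if both are nonempty then $v\in S$. A circle has no finite packet. So if $S$ meets $\Gamma_i$, then $g_i\geq2$ and $\#(S\cap\Gamma_i)\leq2g_i-1$ by induction. Whether $S$ meets one of the subgraphs or both, we get $\#S\leq2g-3$.

Example~\ref{eg:necklace} attains the bound for all $g\geq3$. For $g=2$, take the three midpoints of a theta graph with independent lengths, as in Section~\ref{sec:degone}.
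\end{proof}

\section{Manin--Mumford for independent edge lengths}

In this section $\Gamma=(G,\ell)$ has genus $g\geq 2$ and independent lengths, and $1\leq d<\gamind(G)$.

\subsection{Active edges}

\begin{lem}\label{lem:onepercell}
If $\#F\leq d$, then $V_F$ contains no nonzero rational chain. Hence a packet of degree $d$ has at most one element in each cell, and is finite.
\end{lem}
\begin{proof}
Let $c\in V_F$ be rational. For each cycle $C$ of $G\setminus F$ we have $\sum_{e\in C}\pm c_e\ell(e)=0$, so $c$ vanishes on $C$. By \eqref{eq:closure}, the support of $c$ has rank at most $d$. It therefore contains no cycle, and $c=0$. Now apply Lemma~\ref{lem:cell}(a).
\end{proof}

Let $f$ have rational slopes and $\Delta f=D-D_0$, with $D$ and $D_0$ effective divisors of degree $d$. An edge is \emph{active} if $f$ is not constant on it. Write $X(f)$ for the set of active edges. Modulo $\ZZ$, the slopes of $f$ are constant along each edge and define an element of $H_1(G,\QQ/\ZZ)$. The edges in its support are called \emph{fractional}. They are not bridges, and they form a subgraph without leaves.

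\begin{lem}\label{lem:flat}
Let $P$ be a cycle, or a path between two vertices at which $f$ has the same value. If $f$ is linear on each edge of $P$, then $f$ is constant on $P$. Consequently $\rk X(f)$ is at most the number of edges with a point of $D+D_0$ in their interior.
\end{lem}
\begin{proof}
The total change of $f$ along $P$ is zero. It is a linear combination of the lengths whose coefficients are the slopes, so all these slopes vanish. The second claim follows by \eqref{eq:closure}.
\end{proof}

By a \emph{block} we mean a maximal biconnected subgraph containing a cycle. The genera of the blocks add up to $g$. A set of edges of a block $B$ has the same rank in $B$ as in $G$. So $g(B)\geq\gamind(B)>d$. The stable model of $B$ again has independent lengths.

\begin{lem}\label{lem:blocks}
Let $n_B$ be the largest size of a degree $d$ packet on the block $B$. Then a degree $d$ packet on $\Gamma$ has at most $1+\sum_B(n_B-1)$ elements.
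\end{lem}
\begin{proof}
Fix $[D_0]$ in the packet. For another element $[D]$, write $D-D_0=\Delta f$. Some block $B$ contains a fractional edge. If $r_B:\Gamma\to B$ is the retraction, then $\Delta(f|_B)=r_BD-r_BD_0$. So $B$ contains a cycle of fractional edges. By Lemma~\ref{lem:flat} applied to $B$, more than $d$ edges of $B$ have a point of $D+D_0$ in their interior. As $\deg(D+D_0)=2d$, the block $B$ is unique.

The class $[r_BD]$ is torsion equivalent to $[r_BD_0]$ and differs from it. The pair $(B,[r_BD])$ determines all slopes of $f$ modulo $\ZZ$, and hence determines $[D]$.
\end{proof}

\begin{lem}\label{lem:size}
Suppose $G$ is stable and biconnected and $X=X(f)$ is nonempty. Let $\lambda$ be the number of leaves of the subgraph formed by $X$. Then
\[
\#X\leq3\rk X-3+\lambda/2\leq7d-3 .
\]
\end{lem}
\begin{proof}
Contract the edges outside $X$ to get a bridgeless graph $\ol G$ of genus $\rk X$. A bivalent vertex of $\ol G$ is a component of $G\setminus X$ to which exactly two half-edges of $X$ are attached. They are attached at different vertices, since a common vertex would be bivalent or a cut point. So they give two leaves of $X$. Thus $2\#X\geq3\#V(\ol G)-\lambda/2$, and the first inequality follows from $\#V(\ol G)=\#X-\rk X+1$.

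From a leaf of $X$, follow its edge up to the point where $f$ stops being constant. This point, possibly the leaf itself, lies in the support of $\Delta f$. Distinct leaves give distinct points, so $\lambda\leq2d$. Finally $\rk X\leq2d$ by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Degree one}\label{sec:degone}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
First let $G$ be stable and biconnected. Let $x\neq y$ be torsion equivalent, with $\Delta f=x-y$ and $X=X(f)$. The fractional edges contain a cycle, so $\rk X\geq2$. By Lemma~\ref{lem:flat}, $\rk X=2$ and $x,y$ lie in the interiors of two distinct edges of $X$.

If $X$ had a leaf, $f$ would be constant from that leaf up to $x$ or $y$, and would then have slope $\pm1$. Lemma~\ref{lem:bridge} rules this out. So $\lambda=0$ and $\#X\leq3$ in Lemma~\ref{lem:size}. If $\#X=2$, the two edges are parallel, because $X$ has no leaves or loops. If $\#X=3$, then $\ol G$ is a theta graph, so the three edges run between two components of $G\setminus X$. As $X$ has no leaves, they have a common endpoint in each component, and again they are parallel.

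A packet with more than one point therefore lies on a set of parallel edges. It has at most one point on each of them, by Lemma~\ref{lem:onepercell}. Conversely, let $s$ be the midpoint of an edge from $u$ to $v$. The function which rises with slope $\frac12$ from both ends of the edge to $s$, and is zero elsewhere, has Laplacian $s-\frac12(u+v)$. So the midpoints of parallel edges are torsion equivalent. This proves the last assertion of the theorem.

At most $g+1$ edges can be parallel, with equality for the graph with two vertices joined by $g+1$ edges. For general $G$, Lemma~\ref{lem:blocks} gives the bound $1+\sum_Bg(B)=g+1$.
\end{proof}

\subsection{Higher degree}
By Lemma~\ref{lem:blocks}, it suffices to prove Theorem~\ref{thm:linear} when $G$ is stable and biconnected. Assume this. For a set of edges $Y$, let $\Gamma_Y$ be the union of the closed edges in $Y$.

Fix an effective divisor $D_0$ of degree $d$, and a set $Y_0$ of at most $d$ edges such that $\Gamma_{Y_0}$ contains the support of $D_0$. For each class in the packet of $[D_0]$, choose an effective representative $D$ and a function $f$ with $\Delta f=D-D_0$, so that $\#X(f)$ is as small as possible. We will show that there are few possibilities for $X(f)$.

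Call a simple path in $G$ \emph{short} if its rank is at most $d/2$. Two vertices are joined by at most one short path, since the union of two such paths would contain a cycle of rank at most $d$.

\begin{dfn}
A \emph{cap} of $f$ is a connected component $U$ of a set $\{f>h\}$ such that $U$ contains no point of $D_0$ and its boundary $\partial U$ consists of vertices. A cap is \emph{heavy} if $\deg(D|_U)>d/2$, and \emph{light} otherwise.
\end{dfn}

A cap is a union of open edges and vertices. Any two heavy caps intersect, so they are nested, being components of superlevel sets. We can therefore choose an edge $e_f$ whose interior lies in every heavy cap. If there is no heavy cap, choose $e_f$ arbitrarily.

\begin{lem}\label{lem:light}
If $U$ is a light cap, then two distinct vertices of $\partial U$ are joined by a short path made of active edges of $U$.
\end{lem}
\begin{proof}
Let $h$ be the value of $f$ on $\partial U$. Let $F$ be the set of edges of $U$ with a point of $D$ in their interior, so that $\#F\leq d/2$. A cycle of $G\setminus F$ either lies in $U$, or meets $U$ in arcs whose ends are vertices at height $h$. By Lemma~\ref{lem:flat} it uses no active edge of $U$. So by \eqref{eq:closure} the active edges of $U$ have rank at most $d/2$. In particular they contain no cycle.

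Suppose that all slopes of $f$ on $U$ are integers. Let $\varphi$ equal $f-h$ on $U$ and zero elsewhere. The divisor $\Delta\varphi$ agrees with $D$ on $U$ and is nonpositive elsewhere. So $D-\Delta\varphi$ is an effective representative of $[D]$. Its function $f-\varphi$ has fewer active edges than $f$, contrary to our choice.

Hence the fractional edges of $U$ form a nonempty forest. Its leaves lie in $\partial U$, and a path between two leaves of one of its trees has the required properties.
\end{proof}

For each set of edges $Y$, we define a set of edges $L(Y)$ which does not depend on $f$. For every ordered pair $(v,v')$ of distinct vertices of $\Gamma_Y$, put into $L(Y)$:
\begin{enumerate}[(i)]
\item the first edge of the short path from $v$ to $v'$, if there is such a path;
\item one edge at $v$ whose interior lies in a component of $\Gamma\setminus\Gamma_Y$ having $v'$ in its closure, if there is such an edge.
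\end{enumerate}
Then $\#L(Y)\leq8(\#Y)^2$.

\begin{lem}\label{lem:grow}
If $Y\supset Y_0\cup\{e_f\}$ and $X(f)\not\subset Y$, then $L(Y)$ contains an edge of $X(f)\setminus Y$.
\end{lem}
\begin{proof}
Let $h$ be the minimum of $f$ on the closed edges of $X(f)\setminus Y$. We claim that
\begin{equation}\label{eq:above}
\text{a component of $\Gamma\setminus\Gamma_Y$ which meets $\{f>h\}$ is contained in $\{f>h\}$.}
\end{equation}
If not, the component contains a point $z$ with $f(z)=h$ at which some outgoing slope is positive. Since $z$ is not a point of $D_0$, the outgoing slopes at $z$ have nonpositive sum. So $f$ drops below $h$ along an active edge outside $Y$, a contradiction.

Let $e\in X(f)\setminus Y$ be an edge on which the value $h$ is attained. Let $U$ be the component of $\Gamma\setminus\Gamma_Y$ containing its interior. By \eqref{eq:above}, $f>h$ on $U$. So $f(v)=h$ for an endpoint $v$ of $e$ in $\partial U$. All points of $\partial U$ are vertices of $\Gamma_Y$.

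Suppose $f(v')>h$ for some $v'\in\partial U$. Then rule (ii) selects an edge for $(v,v')$. The component containing its interior has $v'$ in its closure, so it lies in $\{f>h\}$ by \eqref{eq:above}. As $f(v)=h$, the selected edge is active, and it is not in $Y$.

Otherwise $f=h$ on $\partial U$, so $U$ is a cap. It is light because it misses $e_f$. By Lemma~\ref{lem:light} and the uniqueness of short paths, rule (i) selects an active edge of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $Z=Y_0\cup\{e_f\}\cup X(f)$. By Lemmas~\ref{lem:size} and~\ref{lem:grow}, $Z$ is reached from $Y_0\cup\{e_f\}$ in at most $7d-3$ steps, each of which adds to the current set $Y$ an edge of $L(Y)$. Throughout we have $\#Y\leq8d$, so there are at most $512d^2$ choices at each step. A stable graph has at most $3g-3$ edges, which bounds the number of choices of $e_f$. So the number of possible sets $Z$ is at most
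\[
(3g-3)\sum_{j=0}^{7d-3}(512d^2)^j\leq(512d^2)^{7d}g .
\]
The divisor $D$ is supported on $\Gamma_Z$. Given $Z$, its class therefore lies in one of at most $(8d)^d$ cells, and each cell contains at most one element of the packet by Lemma~\ref{lem:onepercell}. The packet has at most $(512d^2)^{7d}(8d)^dg\leq(23d)^{15d}g$ elements.
\end{proof}

\section{Order of growth in higher degree}

The upper bounds in Theorem~\ref{thm:growth} are Theorem~\ref{thm:linear} and Richman's bound $N_d(g)\leq\binom{3g-3}{d}$. Both lower bounds come from one family of graphs, with two choices of metric. Fix $d\geq1$.

\begin{lem}\label{lem:rung}
There is a connected graph $R$ with distinct vertices $a,b$ in which every cycle, and every path from $a$ to $b$, has rank greater than $d$.
\end{lem}
\begin{proof}
The free group on two generators is residually finite. So there is a finite connected $4$-regular Cayley graph $R$ of girth at least $6d+2$. The edge connectivity of a connected vertex-transitive graph equals its valence \cite[Lemma 3.3.3]{GR}. Hence contracting the edges outside a set $F$ gives a graph which has one vertex or has all valences at least three. It follows that $\#F\leq3\rk F$. Choose $a$ and $b$ opposite each other on a shortest cycle. Then every cycle, and every path from $a$ to $b$, has more than $3d$ edges.
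\end{proof}

For $m\geq3$, join two vertices $u,v$ by $m$ internally disjoint paths $P_1,\dots,P_m$ with $2d-1$ edges each. On each path, label the vertices in order as
\[
u=a_0,\ a_1,\ \dots,\ a_{d-1},\ b_{d-1},\ \dots,\ b_1,\ b_0=v .
\]
For $1\leq j\leq d-1$, let $e_j$ be the edge from $a_{j-1}$ to $a_j$ and $e_j'$ the edge from $b_{j-1}$ to $b_j$. Attach a new copy of $R$ by identifying $a,b$ with $a_j,b_j$. We call $P_i$ together with its $d-1$ copies of $R$ the $i$-th \emph{ladder}. The resulting graph $G_m$ has genus $\kappa m-1$, where $\kappa=1+(d-1)(g(R)+1)$.

\begin{lem}\label{lem:girth}
We have $\gamind(G_m)>d$.
\end{lem}
\begin{proof}
A cycle using an edge of a copy of $R$ either lies in that copy or crosses it from $a$ to $b$. The rank of a set of edges cannot decrease when the ambient graph is enlarged, so such a cycle has rank greater than $d$. Any other cycle is of the form $P_i\cup P_{i'}$. Deleting the first $d$ edges of both paths leaves $G_m$ connected, so this cycle has rank at least $2d$.
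\end{proof}

\begin{prop}\label{prop:ladders}
There are two metrics on $G_m$ satisfying the Manin--Mumford condition in degree $d$, such that:
\begin{enumerate}[(a)]
\item the first has independent lengths and a degree $d$ packet with at least $m$ elements;
\item the second has a degree $d$ packet with at least $\binom md$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
Let $s_i$ be the midpoint of the middle edge of $P_i$.

(a) Choose independent lengths satisfying, on each ladder, the open conditions
\[
\big(d-j-\tfrac12\big)\ell(e_j)<\tfrac12\ell(e_j')<\big(d-j+\tfrac12\big)\ell(e_j),\qquad 1\leq j\leq d-1 .
\]
The Manin--Mumford condition holds in degree $d$ by Lemmas~\ref{lem:onepercell} and~\ref{lem:girth}.

Define a function $f_i$ which is zero at $u$, at $v$ and outside the $i$-th ladder, and is constant on each copy of $R$. It rises with slope $\frac12$ along $P_i$ from $v$ to $s_i$, and also from $a_{d-1}$ to $s_i$. On $e_j$ it has slope $d-j+\frac12$ up to a point $z_{ij}$, and slope $d-j-\frac12$ afterwards. The inequalities above let us place $z_{ij}$ so that $f_i(a_j)=f_i(b_j)$. Then
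\[
\Delta f_i=D_i-\big(d-\tfrac12\big)u-\tfrac12v,\qquad\text{where } D_i=s_i+\sum_{j=1}^{d-1}z_{ij}.
\]
For $i\neq i'$, the slopes of $f_i-f_{i'}$ are rational and not all integers. So the classes $[D_i]$ are distinct and torsion equivalent.

(b) Start from the lengths in (a), and replace $\ell(e_j)$ and $\ell(e_j')$ by their average, for every $j$ and on every ladder. The pair $\{e_j,e_j'\}$ is an edge cut, so each element of $H$ has opposite coefficients on these two edges. The inner product on $H$ is therefore unchanged, and so are all the spaces $V_F$. By Lemmas~\ref{lem:onepercell} and~\ref{lem:cell}(a), the Manin--Mumford condition still holds in degree $d$.

For the new metric, let $\varphi_i$ rise with slope $\frac12$ along $P_i$ from both $u$ and $v$ to $s_i$. It has equal values at $a_j$ and $b_j$, so it extends by constants over the copies of $R$ and by zero outside the ladder. We have $\Delta\varphi_i=s_i-\frac12(u+v)$. For distinct $d$-element subsets $J,J'$ of $\{1,\dots,m\}$, the slopes of $\sum_{i\in J}\varphi_i-\sum_{i\in J'}\varphi_i$ are rational and not all integers. So the $\binom md$ classes $[\sum_{i\in J}s_i]$ are distinct and torsion equivalent.
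\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Every sufficiently large $g$ can be written as
\[
g=(\kappa m-1)+t(3\kappa-1),\qquad\text{with } 0\leq t<\kappa\text{ and } m\geq\max(3,\ g/\kappa-3\kappa).
\]
Attach $t$ copies of $G_3$ to $G_m$, each at a single vertex. The resulting graph has genus $g$ and independent girth greater than $d$. The proof of Proposition~\ref{prop:ladders} applies to it, starting from independent lengths on the whole graph and extending the functions by constants. Hence $N_d^{\rm gen}(g)\geq m$ and $N_d(g)\geq\binom md$. Since $\kappa$ depends only on $d$, these are the required lower bounds.
\end{proof}

\end{document}
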